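# Ramsey sets in pseudo-Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finite sets that occur monochromatically, up to congruence, in every finite colouring of $\mathbf R^{p,q}$, where $pq\ne0$ and $p+q\ge3$. Among sets with algebraic coordinates they are exactly the spherical ones.

## 1. Introduction

Let $V=\mathbf R^{p,q}$ be $\mathbf R^n$, $n=p+q$, with the standard form $Q(v)=\langle v,v\rangle$ of signature $(p,q)$, and let $G$ be the identity component of $\mathrm O(p,q)$. A *copy* of a finite set $F=\{a_1,\dots,a_k\}\subset V$ is a set $x+gF$ with $x\in V$, $g\in G$. We call $F$

- *Ramsey* if every finite colouring of $V$, measurable or not, has a monochromatic copy of $F$;
- *density Ramsey* if for each $\delta>0$ there is a finite $S\subset V$ all of whose subsets of size at least $\delta|S|$ contain a copy of $F$;
- *spherical* if $Q(a_i-c)$ is independent of $i$ for some $c\in V$.

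The problem of finding the Ramsey sets goes back to Erdős, Graham, Montgomery, Rothschild, Spencer and Straus [EGM73]. They treated definite forms, where the dimension must grow with the number of colours, and showed that Ramsey sets are spherical. Graham conjectured the converse [Gra94]. This was recently disproved by Pálvölgyi [Pál26], and a classification appears in [OAI26].

For indefinite forms the dimension can stay fixed. The two-point problem was posed by Kosheleva and Kreinovich [KK09] and solved by Davies [Dav23]. For more points we know only of special results. Graham's theorem on right triangles [Gra80] covers triangles with two lightlike sides. The twisted patterns of Björklund and Bulinski [BB17] move each point by its own group element and allow a dilation.

We solve the problem for all finite sets. A *Fréchet polynomial* of degree at most $s$ is a function $V\to\mathbf R$ whose $(s+1)$-fold differences vanish. It is an ordinary polynomial on each finite-dimensional $\mathbf Q$-subspace, but need not be continuous.

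**Theorem 1.** *Suppose $pq\ne0$ and $n\ge3$. The following are equivalent:*

1. *$F$ is Ramsey;*
2. *$F$ is density Ramsey;*
3. *if Fréchet polynomials $P_1,\dots,P_k$ satisfy $\sum_iP_i(x+ga_i)=0$ for all $x\in V$ and $g\in G$, then $\sum_iP_i=0$.*

**Corollary.** (a) *In these spaces every Ramsey set is spherical, and every spherical set with algebraic coordinates is density Ramsey.*

(b) *Let $F\subset\mathbf R^d$, $d\ge2$, be affinely independent, or be contained in an orbit of a finite group of Euclidean isometries. Then $F$ is density Ramsey in $\mathbf R^{d,1}$, whatever its coordinates.*

Algebraicity cannot be dropped from (a); see §5.

Our plan comes from Howe and Ziegler [HZ], who proved that nonzero orbits of noncompact, simple, irreducible linear groups are Bohr dense. They average a character over the orbit. Its phase is a matrix coefficient, which representation theory forces to be unbounded, and van der Corput's lemma then makes the average vanish. We do this for $k$ points at once. Characters become nilsequences on the discrete group $V$, the phases become the matrix coefficients $g\mapsto\sum_iP_i(x+ga_i)$, and van der Corput's lemma is used in its differencing form. Constant phases can now occur, and condition 3 says that they are harmless.

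As in [BF17], we average over products of unipotent elements. This reduces Theorem 1 to a statement with no group in it. Call a polynomial map $\phi:\mathbf R^m\to V$ of degree $d\ge1$ *full* if some derivative $\partial_{h_1}\cdots\partial_{h_{d-1}}\phi$ is an affine map onto $V$. When $V=\mathbf R$, this just means nonconstant.

**Theorem 2.** *Let $V=\mathbf R^n$, $n\ge1$, and let $\phi_1,\dots,\phi_k:\mathbf R^m\to V$ be polynomial maps whose pairwise differences are full, where $k\ge2$. Call $\{x+\phi_1(t),\dots,x+\phi_k(t)\}$ a pattern if its $k$ points are distinct. The following are equivalent:*

1. *every finite colouring of $V$ has a monochromatic pattern;*
2. *for each $\delta>0$ there is a finite $S\subset V$ all of whose subsets of size at least $\delta|S|$ contain a pattern;*
3. *if Fréchet polynomials satisfy $\sum_iP_i(x+\phi_i(t))=0$ for all $x,t$, then $\sum_iP_i=0$.*

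This is a counterpart, over $\mathbf R$, of the theorem of Bergelson, Leibman and Lesigne on intersective polynomials [BLL08]. Independent polynomials over countable fields of characteristic zero were treated in [BFM22].

Section 2 contains five lemmas. Theorem 2 follows in §3, and Theorem 1 and its corollary in §4.

## 2. Five lemmas

Given maps $\phi_i$ from any set $T$ to $V$, an *obstruction* is a tuple of Fréchet polynomials with $\sum_iP_i(x+\phi_i(t))\equiv0$ and $\sum_iP_i\ne0$. A *rational space* is a finite-dimensional $\mathbf Q$-subspace of $V$ or of $\mathbf R^m$. The colouring in our first lemma is of the kind used in [EGM73].

**Lemma 1.** (a) *If there is an obstruction, there is one with $\sum_iP_i=1$, and some finite colouring of $V$ makes no tuple $(x+\phi_i(t))_i$ monochromatic.*

(b) *If there is none, then for each $s$ there are finite sets $X_0\subset V$ and $T_0\subset T$ with the following property. Let $U$ be a rational space containing $X_0$ and every $\phi_i(T_0)$. If polynomials $P_i:U\to\mathbf Q$ of degree at most $s$ satisfy $\sum_iP_i(x+\phi_i(t))=0$ on $U\times T_0$, then $\sum_iP_i=0$ on $U$.*

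*Proof.* (a) Applying one difference operator to all the $P_i$ preserves the identity. By doing so repeatedly we can make $\sum_iP_i$ a nonzero constant, and then rescale it to $1$. Cut $\mathbf R/2\mathbf Z$ into half-open arcs of length $1/k$, and colour $v$ by the arcs containing $P_1(v),\dots,P_k(v)$. If the points $v_i=x+\phi_i(t)$ had one colour, then $\sum_iP_i(v_i)=0$ would be at distance less than $1$ from $\sum_iP_i(v_1)=1$ in $\mathbf R/2\mathbf Z$. This is false.

(b) Rational-valued Fréchet polynomials of degree at most $s$ are the linear forms on $\mathbf Q[V]/I^{s+1}$, where $I$ is the augmentation ideal of the group algebra. On the $k$-th power of this space, every linear form that kills all vectors $([x+\phi_i(t)])_i$ also kills $([0],\dots,[0])$. So the latter is a finite linear combination of the former. Let $X_0$ and $T_0$ consist of the $x$ and $t$ that occur. Extend the $P_i$ to $V$ by a $\mathbf Q$-linear projection onto $U$, and apply this linear relation to the translates $P_i(v+\cdot)$, $v\in U$. ∎

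We next fix a way to average. Identify a rational space with $\mathbf Q^r$. For a bounded function $u$ on it, let $u_{j,R}$ be the mean of $u$ over $\frac1{j!}\{1,\dots,R\}^r$. Taking limits along a nonprincipal ultrafilter gives a translation-invariant mean
$$\mathbb Mu=\lim_j\lim_Ru_{j,R}.$$
We say that $u$ *has average* $c$ if $\lim_j\limsup_R|u_{j,R}-c|=0$; then $\mathbb Mu=c$. By Fatou's lemma, having an average passes under the integral sign for uniformly bounded measurable families.

Let a subgroup of $V$ act on a probability space $(Y,\mu)$ by measure-preserving maps $y\mapsto y+v$. For a rational space $W\subset\mathbf R^m$ put
$$\Lambda_W(f_1,\dots,f_k)=\mathbb M_{t\in W}\int\prod_if_i(y+\phi_i(t))\,d\mu(y).$$
Given $s\ge1$ and a finite set $E$, put
$$\|f\|_E=\int\big\|(h_0,\dots,h_s)\mapsto f(y+h_0+\dots+h_s)\big\|_{\square}\,d\mu(y),$$
where $\square$ is the normalized Gowers box norm on $E^{s+1}$; compare [TZ16]. Call $f$ *$U$-uniform* if $\inf_{E\subset U}\|f\|_E=0$. All functions are real.

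The second lemma is Bergelson's PET induction [Ber87], arranged so that $s$ does not depend on $W$.

**Lemma 2.** *Let the $\phi_i$ have full differences. There is an $s$ with the following property. For each $\varepsilon>0$ and each rational space $U\subset V$, there is a rational space $W_0\subset\mathbf R^m$ such that*
$$|\Lambda_W(f_1,\dots,f_k)|\le\varepsilon$$
*whenever $W\supset W_0$, the acting group contains $U$ and every $\phi_i(W)$, all $|f_i|\le1$, and some $f_i$ is $U$-uniform.*

*Proof.* We consider finite families of polynomial maps modulo constants. Functions attached to maps that differ by a constant are translated and multiplied together. One member $\phi$ carries the uniform function, and we require only that $\phi-\phi'$ be full for every other member $\phi'$.

Let $D$ be the largest degree of a difference of members. Choose as *root* a member whose difference with $\phi$ has degree $D$. Subtracting the root from all members does not change $\Lambda_W$, so we take it to be $0$. The *weight* is $(w_D,\dots,w_1)$, where $w_d$ counts the distinct leading forms of degree $d$ in the family. Weights are ordered lexicographically.

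*Suppose $D=1$* and there are at most $s+1$ members besides $\phi$. Repeating one of them with the constant function $1$, we may label them $\phi'_0,\dots,\phi'_s$. Let $\lambda,\lambda_0,\dots,\lambda_s$ be the linear parts. Each $\lambda-\lambda_l$ is onto $V$. So for $W_0$ large enough it has a $\mathbf Q$-linear right inverse $\kappa_l:U\to W_0$.

Given a finite $E\subset U$ and $h_l\in E$, substitute
$$t\mapsto t+\sum_l\kappa_lh_l,\qquad y\mapsto y-\sum_l\lambda_l\kappa_lh_l.$$
The factor attached to $\phi'_l$ does not depend on $h_l$, and the uniform function $f$ is evaluated at $y+\phi(t)+\sum_lh_l$. Averaging over the $h_l$ and applying the Gowers–Cauchy–Schwarz inequality gives $|\Lambda_W|\le\|f\|_E$. Hence $\Lambda_W=0$.

*Suppose $D\ge2$.* For $h\in\mathbf R^m$, form the family of all $\phi'(t)$ and $\phi'(t+h)$, where $\phi'$ runs over the nonzero members, and distinguish $\phi(t+h)$. For a finite $H\subset W$, invariance of $\mathbb M$ and Cauchy–Schwarz give van der Corput's inequality
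$$|\Lambda_W|^2\le|H|^{-1}+\max_{h\in(H-H)\setminus\{0\}}|\Lambda_W^h|,$$
where $\Lambda_W^h$ belongs to the new family.

We claim that the new family meets our requirement for all $h$ in a nonempty Zariski-open set. Fullness is an open condition on the leading form, and $\phi(t+h)-\phi(t)$ is full of degree $D-1$ for generic $h$. The differences $\phi(t+h)-\phi'(t+h)$ with $\phi'\ne\phi$ are full. Finally consider
$$\phi(t+h)-\phi'(t)=\big(\phi(t+h)-\phi(t)\big)+(\phi-\phi')(t).$$
If the two summands have different degrees, the larger decides, and it is full. If both have degree $D-1$, the form of degree $D-1$ is full at $h=0$, hence for generic $h$. This proves the claim.

If all nonzero members of the old family share the leading form of $\phi$, take $\phi(t)$ as the new root. Otherwise take a nonzero old member of least degree, with leading form different from that of $\phi$. In either case the root is admissible and the weight decreases.

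Now choose $H$ with $|H|\ge2/\varepsilon^2$ and all nonzero differences generic. Apply the induction hypothesis, with $\varepsilon^2/2$, to the finitely many resulting families. Let $W_0$ contain $H$ and the spaces they require.

Each step lowers the weight and at most doubles the family, and only finitely many weights are compatible with a given size. So the linear families that are reached have size bounded in terms of $k$ and $D$ alone. This bound determines $s$. ∎

The structured functions will live on adelic nilmanifolds. Let $\mathbf A=\mathbf R\times\mathbf A_f$ be the adeles of $\mathbf Q$. A nilpotent Lie algebra $\mathfrak h$ over $\mathbf Q$ defines groups $H(\mathbf Q)\subset H(\mathbf A)$ by the Campbell–Hausdorff formula. The quotient $H(\mathbf A)/H(\mathbf Q)$ is compact and carries an invariant probability measure. Moreover $H(\mathbf Q)$ is dense in $H(\mathbf A_f)$ [PR94]. Thus, for a compact open subgroup $K\subset H(\mathbf A_f)$,
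$$K\backslash H(\mathbf A)/H(\mathbf Q)=H(\mathbf R)/\Delta,\qquad\Delta=H(\mathbf Q)\cap K.$$
These real nilmanifolds cover every quotient of $H(\mathbf R)$ by a lattice contained in $H(\mathbf Q)$. A linear form on $\mathfrak h$ is *horizontal* if it kills $[\mathfrak h,\mathfrak h]$.

**Lemma 3.** *Let $h:\mathbf Q^r\to H(\mathbf A)$ have polynomial logarithm. Suppose that, for each nonzero horizontal $\chi:\mathfrak h\to\mathbf Q$, some nonconstant monomial of $\chi(\log h)$ has its coefficient outside $\mathbf Q$. Then $\Theta(h(z)H(\mathbf Q))$ has average $\int\Theta$ for every continuous $\Theta$.*

*Proof.* We use the following consequence of the Green–Tao theorem [GT12, Theorem 8.6, for equal sides], obtained by letting the side tend to infinity. Fix a filtered real nilmanifold, a Lipschitz function $\Theta$ on it, $r$ and $\varepsilon>0$. There is a finite set of nontrivial horizontal characters with this property: if the means of $\Theta$ along a polynomial sequence on $\{1,\dots,R\}^r$ differ from $\int\Theta$ by more than $\varepsilon$ for infinitely many $R$, then one of these characters is constant along the sequence.

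By uniform approximation we may assume that $\Theta$ is a Lipschitz function on some $H(\mathbf R)/\Delta$ as above. Fix a rational filtration to which $h$ is adapted. The polynomial maps adapted to it form a unipotent group over $\mathbf Q$. By density of its rational points, for each $j$ there is a rational polynomial map $\rho$ such that the finite component of $h\rho$ takes $\frac1{j!}\mathbf Z^r$ into $K$. On this lattice, $h$ projects to the real polynomial sequence $h_\infty\rho\,\Delta$.

If the conclusion fails, then for infinitely many $j$ one and the same horizontal character $\chi$ is constant along this sequence. Let $\mathbf e$ be the standard character of $\mathbf A/\mathbf Q$. It follows that $\mathbf e(\chi(\log h(z)))$ is constant on all of $\mathbf Q^r$.

Take a nonconstant monomial of largest degree among those whose coefficient $a$ is not rational. Differencing gives $\mathbf e(\tau a)=1$ for all $\tau\in\mathbf Q$. Since $\mathbf Q$ is its own annihilator in $\mathbf A$, this is a contradiction. ∎

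Let $\mathfrak n=\mathfrak n_0=\mathfrak n_1\supset\dots\supset\mathfrak n_{s+1}=0$ be a filtered Lie algebra over $\mathbf Q$, and let $U$ be a rational space. The polynomial maps $U\to\mathfrak n$ whose part of degree $d$ takes values in $\mathfrak n_d$ form a nilpotent Lie algebra $\mathfrak p$, with group $P$. A *nilsequence* on $U$ is a function
$$\psi(v)=\Theta\big(g(v)N(\mathbf Q)\big),\qquad g\in P(\mathbf A),\quad\Theta\in C\big(N(\mathbf A)/N(\mathbf Q)\big).$$
Nilsequences form an algebra, stable under composition with continuous functions and under restriction to subspaces. Those with given $\mathfrak n$ and $\Theta$ form a translation-invariant set. This set is compact for pointwise convergence, being an image of $P(\mathbf A)/P(\mathbf Q)$.

The fourth lemma is where condition 3 enters. Its role is that of the counting lemma in [GT10].

**Lemma 4.** *Suppose the polynomial maps $\phi_i$ have no obstruction, and take $X_0,T_0$ from Lemma 1. Let $W\supset T_0$ and $U\supset X_0\cup\bigcup_i\phi_i(W)$ be rational spaces, and let $\psi:U\to[0,1]$ be a nilsequence. Then $\psi$ has an average on $U$, and $\prod_i\psi(x+\phi_i(t))$ has an average on $U\times W$. If the first is at least $\delta>0$, the second is at least a constant $c(\delta)>0$ that depends only on $\delta,k,s$.*

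*Proof.* We may assume $0\le\Theta\le1$ and, after translating $\Theta$, that $g(0)=1$. Choose a $\mathbf Q$-linear splitting $\mathbf A=\mathbf Q\oplus\mathbf A'$. Let $\mathfrak p_0\subset\mathfrak p$ consist of the maps vanishing at $0$.

We first multiply $g$ on the right by a rational element so as to bring its logarithm into $\mathfrak p_0\otimes\mathbf A'$. Suppose the rational component $\varrho$ of $\log g$ lies in a given term of the lower central series of $\mathfrak p_0$. Then that of $\log(g\exp(-\varrho))$ lies in the next term. So finitely many steps suffice, and they do not change $\psi$. We now have
$$\log g=\sum_\alpha\theta_\alpha\ell_\alpha,$$
where the $\theta_\alpha\in\mathbf A'$ are linearly independent over $\mathbf Q$, and the $\ell_\alpha:U\to\mathfrak n$ are polynomials of degree at most $s$ vanishing at $0$. Replace $\mathfrak n$ by the subalgebra generated by their values. Lemma 3 shows that $\psi$ has average $\int\Theta$.

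For $z=(x,t)$, put $h(z)=(g(x+\phi_i(t)))_i$ and $L_\alpha(z)=(\ell_\alpha(x+\phi_i(t)))_i$. Then $\log h=\sum\theta_\alpha L_\alpha$. Let $\mathfrak h\subset\mathfrak n^k$ be the subalgebra generated by the values of the $L_\alpha$.

Let $\chi=(\chi_i)$ be a linear form on $\mathfrak n^k$, and suppose that
$$\chi(L_\alpha(z))=\sum_i(\chi_i\circ\ell_\alpha)(x+\phi_i(t))$$
is a constant $b$. Subtract $b$ from the first polynomial and apply Lemma 1(b). This gives $\sum_i\chi_i\circ\ell_\alpha=b$ on $U$, and evaluation at $0$ gives $b=0$. There are two consequences.

- Every form that kills $\mathfrak h$ kills the vectors $(\ell_\alpha(v),\dots,\ell_\alpha(v))$. So $\mathfrak h$ contains the diagonal copy of $\mathfrak n$.
- If $\chi\ne0$ is horizontal on $\mathfrak h$, then some $\chi\circ L_\alpha$ is nonzero, hence nonconstant. So $\chi(\log h)$ has a nonconstant monomial with nonzero coefficient in $\mathbf A'$.

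Thus Lemma 3 applies to $h$, and $\prod_i\psi(x+\phi_i(t))$ has average
$$J=\int_{H(\mathbf A)/H(\mathbf Q)}\Theta^{\otimes k}.$$
The lemma applies equally to $z\mapsto h(z)^b(y,\dots,y)$, for each integer $b\ge1$ and each $y\in N(\mathbf A)$. Integrating in $y$, we find that
$$z\longmapsto\int_{N(\mathbf A)/N(\mathbf Q)}\prod_i\Theta\big(h_i(z)^by\big)\,dy\quad\text{has average }J\text{ for every }b\ge1.\tag{$*$}$$

Leibman's theorem [Lei98] says that if measure-preserving maps $T_1,\dots,T_k$ generate a nilpotent group and $\mu(B)>0$, then $\mu(\bigcap_iT_i^{-b}B)>0$ for some $b\ge1$. This holds uniformly: if the class is at most $s$ and $\mu(B)\ge\delta/2$, some $b\le b_0$ gives measure at least $1/b_0$, where $b_0=b_0(\delta,k,s)$. Indeed, a sequence of counterexamples would give shift-invariant measures on $\{0,1\}^{\mathcal F}$, with $\mathcal F$ the free nilpotent group of class $s$ on $k$ generators. A weak limit of these would contradict the theorem.

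Apply this to the left translations by the $h_i(z)$ and to $B=\{\Theta\ge\delta/2\}$. For every $z$, the integrals in $(*)$ with $b\le b_0$ sum to at least $(\delta/2)^k/b_0$. Hence $J\ge(\delta/2)^k/b_0^2$. ∎

For the last lemma, let $\Gamma\subset V$ be a rational space with a Følner sequence $(B_\nu)$. Let $Y$ be an ultrapower of $\Gamma$, and let $\mu$ be the Loeb measure defined by the uniform probabilities on the $B_\nu$. Then $\Gamma$ acts on $Y$ preserving $\mu$. Every bounded measurable function agrees almost everywhere with an ultralimit $y\mapsto\lim_\nu f_\nu(y_\nu)$.

For a subspace $U\subset\Gamma$, let $\mathcal N(U)$ be the algebra of bounded measurable $\psi$ such that $v\mapsto\psi(y+v)$ is a nilsequence on $U$ for almost every $y$.

**Lemma 5.** *A bounded function orthogonal to $\mathcal N(U)$ is $U$-uniform.*

*Proof.* We use the inverse theorem of Green, Tao and Ziegler [GTZ12]. It says that a $1$-bounded function on $\{1,\dots,M\}$, with Gowers $U^{s+1}$ norm at least $\eta$, has correlation at least $c_\eta>0$ with a classical nilsequence of step $s$. The nilmanifold comes from a finite list, and the defining function has bounded Lipschitz norm; all bounds depend only on $\eta$ and $s$.

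Suppose $f=\lim f_\nu$, with $|f_\nu|\le1$, satisfies $\|f\|_E>\eta$ for all finite $E\subset U=\mathbf Q^r$. Put
$$R_j=j\cdot j!,\qquad E_j=\tfrac1{j!}\{1,\dots,R_j\}^r,\qquad C_j=\tfrac1{j!}\{1,\dots,(s+1)R_j\}^r.$$
The $C_j$ form a Følner sequence in $U$, and each of them tiles $\Gamma$.

Let $u$ be a $1$-bounded function on $C_j$ such that $u(h_0+\dots+h_s)$ has box norm above $\eta/2$ on $E_j^{s+1}$. Reading the coordinates as digits in base $(s+1)R_j$ gives an additive map that sends $C_j$ injectively into an interval of length $O(|E_j|)$. Transport $u$ there, extending by zero. Restricting each variable to a subset cannot increase an unnormalized box norm, so the transported function has $U^{s+1}$ norm $\gg\eta$.

Apply the inverse theorem and pull back. The resulting polynomial sequence extends to a polynomial map from $U$ into the real group, which we regard as adelic with trivial finite component. By Arzelà–Ascoli we may take the Lipschitz function from a finite list. So there are $c>0$ and a compact, translation-invariant, uniformly bounded set $\mathcal K\ni0$ of nilsequences on $U$, both independent of $j$, such that every such $u$ has correlation at least $c$ on $C_j$ with a member of $\mathcal K$.

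Put $\kappa_{\nu,j}(x)=\max_{\psi\in\mathcal K}\mathbb E_{v\in C_j}f_\nu(x+v)\psi(v)$. Since $\|f\|_{E_j}>\eta$, we have
$$\lim_\nu\mathbb E_{x\in B_\nu}\kappa_{\nu,j}(x)\ge c\eta/2\quad\text{for each }j.$$
Let $j=j(\nu)$ tend to infinity along the ultrafilter so slowly that this persists, and that $B_\nu$ is asymptotically invariant under $C_j-C_j$. Averaging over the translates of a tiling of $\Gamma$ by $C_j$, we find one tiling and a function $\psi_\nu$ such that:

- on each tile, $\psi_\nu$ is a translate of a member of $\mathcal K$;
- $\psi=\lim\psi_\nu$ satisfies $\int f\psi\,d\mu\ge c\eta/2$.

For each $v\in U$, the proportion of $x\in B_\nu$ with $x$ and $x+v$ in different tiles tends to $0$. So for almost every $y$, the function $v\mapsto\psi(y+v)$ is a pointwise limit of members of $\mathcal K$, and therefore lies in $\mathcal K$. Thus $\psi\in\mathcal N(U)$, and $f$ is not orthogonal to it. ∎

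## 3. Proof of Theorem 2

Condition 2 implies 1 by the pigeonhole principle, and 1 implies 3 by Lemma 1(a). Assume 3 and fix $\delta>0$. Take $s$ from Lemma 2, and then $X_0,T_0$ from Lemma 1. Put
$$c'=\tfrac\delta4\,c(\delta/4),\qquad\varepsilon=\min\big(\delta/2,\;c'/4k\big).$$

The space on which Lemma 2 asks for uniformity is in general smaller than the space on which Lemma 4 asks for structure. We bridge the gap with a chain of spaces. Let $U_0$ be the span of $X_0$. Given $U_j$, let $W_j$ be a rational space containing $T_0$, $\mathbf Q^m$, and the space that Lemma 2 assigns to $\varepsilon$ and $U_j$. Let $U_{j+1}$ be spanned by $U_j$ and all $\phi_i(W_j)$; it is finite-dimensional because the $\phi_i$ are polynomial. Stop at an index $j_0>\varepsilon^{-2}$, put $\Gamma=U_{j_0}$, and form $(Y,\mu)$ as before Lemma 5.

Suppose that 2 fails for $\delta$. Then each $B_\nu$ has a subset of density at least $\delta$ containing no pattern. The ultralimit $f$ of their indicator functions has $\int f\ge\delta$. Also
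$$\int\prod_if(y+\phi_i(t))\,d\mu=0$$
for every $t\in W_j$, $j<j_0$, at which the $\phi_i(t)$ are distinct. The remaining $t$ are zeros of a nonzero polynomial on $W_j$, so they have mean zero. Hence $\Lambda_{W_j}(f,\dots,f)=0$ for all $j<j_0$.

Let $f_j$ be the conditional expectation of $f$ on the $\sigma$-algebra generated by $\mathcal N(U_j)$. These $\sigma$-algebras decrease, so $\sum_j\|f_j-f_{j+1}\|_2^2\le1$. Choose $j<j_0$ with $\|f_j-f_{j+1}\|_2\le\varepsilon$. The algebra $\mathcal N(U_{j+1})$ is dense in the $L^2$ space of its $\sigma$-algebra and is closed under truncation. So it contains a function $\psi$ with values in $[0,1]$ and $\|\psi-f_{j+1}\|_2\le\varepsilon$.

By Lemma 5, $f-f_j$ is $U_j$-uniform. Replacing the arguments one at a time and using Lemma 2, we get
$$|\Lambda_{W_j}(f_j,\dots,f_j)|\le k\varepsilon,\qquad\text{and hence}\qquad\Lambda_{W_j}(\psi,\dots,\psi)\le3k\varepsilon<c'.$$

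On the other hand, $\int\psi\ge\delta/2$. So for a set of $y$ of measure at least $\delta/4$, the nilsequence $\psi(y+\cdot)$ on $U_{j+1}$ has average at least $\delta/4$. Apply Lemma 4 to almost every $y$ and integrate. The function
$$(x,t)\longmapsto\int\prod_i\psi(y+x+\phi_i(t))\,d\mu(y)$$
then has average at least $c'$ on $U_{j+1}\times W_j$. It does not depend on $x$, so $\Lambda_{W_j}(\psi,\dots,\psi)\ge c'$. This contradiction proves the theorem. ∎

## 4. Proof of Theorem 1 and its corollary

As before, 2 implies 1, and 1 implies 3 by Lemma 1(a). To deduce 2 from 3 we may assume $k\ge2$. We construct a polynomial map into $G$ to which Theorem 2 applies.

Fix a rational null vector $e_0\ne0$. For $y,y',y''\in V$ put
$$e=Q(y)e_0-2\langle y,e_0\rangle y,\qquad w=\langle e,y'\rangle y''-\langle e,y''\rangle y',\qquad Xv=\langle v,e\rangle w-\langle v,w\rangle e.$$
Then $Q(e)=\langle e,w\rangle=0$, and $X$ lies in the Lie algebra $\mathfrak g$ of $G$. It is a homogeneous polynomial function of $(y,y',y'')$, and
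$$X^2v=-Q(w)\langle v,e\rangle e,\qquad X^3=0.$$

The vectors $e$ span $V$. Indeed a non-null $y\perp e_0$, which exists as $n\ge3$, gives a nonzero multiple of $e_0$; and modulo $e_0$ we obtain every $y$ not orthogonal to $e_0$. For $e\ne0$, the vector $w$ ranges over all of $e^\perp$. In particular $Q(w)$ is not identically zero.

The values of $X$ are stable under real scalars, and they span $\mathfrak g$. To see this, let $Z\in\mathfrak g$ be orthogonal to all of them for the trace form. Then $Ze\perp e^\perp$, so every nonzero $e$ is an eigenvector of $Z$. Since $e$ is polynomial in $y$, all its values lie in one eigenspace. So $Z$ is scalar, and hence zero.

Let $r=\dim G$, and let $\gamma(u)=\exp X_1\cdots\exp X_r$, each factor having its own variables. The image of $\gamma$ contains a neighbourhood of $1$ in $G$. Its leading form $L$, of degree $D$ say, is given by
$$L(u)a=(-\tfrac12)^r\,Q(w_1)\cdots Q(w_r)\,\langle a,e_r\rangle\langle e_r,e_{r-1}\rangle\cdots\langle e_2,e_1\rangle\,e_1.$$
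For $a\ne0$ the scalar factor is a nonzero polynomial. So the values of $L(u)a$, and therefore its coefficients $L_\beta a$, span $V$.

A substitution now produces fullness. Write $u=(u_1,\dots,u_m)$ and $M=(m-1)D$. Introduce a variable $z_\alpha$ for each monomial $u^\alpha$ of degree $M$, with $z_0$ corresponding to $u_1^M$, and put
$$\zeta=\sum_\alpha z_\alpha u^\alpha,\qquad\sigma(z,u)=\zeta u.$$
The map $\sigma$ is homogeneous and onto $\mathbf R^m$. The leading form of $\gamma(\sigma(z,u))a$ is $\zeta^DL(u)a$. Apply to it the operator
$$\partial_{z_0}^{D-1}\,\partial_{u_1}^{(D-1)M}\,\partial_{u_1}^D\cdots\partial_{u_m}^D,$$
whose order is one less than the degree. The result is a positive multiple of
$$\sum_{|\beta|=D}z_{(D,\dots,D)-\beta}\,L_\beta a,$$
which is a linear map onto $V$. So the maps $\phi_i=(\gamma\circ\sigma)a_i$ have full differences.

Finally, suppose that $\sum_iP_i(x+\phi_i(t))\equiv0$. Then $\sum_iP_i(x+ga_i)=0$ for all $g$ near $1$. Any $g\in G$ is a finite product $\prod_l\exp X_l$ with nilpotent $X_l\in\mathfrak g$. Along the curve $\prod_l\exp(\tau X_l)$, $\tau\in\mathbf Q$, our sum is a polynomial in $\tau$. It vanishes for small $\tau$, and hence at $\tau=1$. So condition 3 of Theorem 1 implies condition 3 of Theorem 2, and $F$ is density Ramsey. ∎

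*Remark.* Allowing all of $\mathrm O(p,q)$ in the definition of a copy changes nothing. An obstruction $(P_i)$ for $G$ gives the obstruction $(P_i\circ g_0^{-1})$ for the coset $g_0G$, and we may take the product of the four resulting colourings.

*Proof of the corollary.* The set $F$ is spherical exactly when the linear system $2\langle a_i,c\rangle+b=Q(a_i)$ has a solution $(c,b)$. If it has none, there are real $\lambda_i$ with
$$\sum\lambda_i=0,\qquad\sum\lambda_ia_i=0,\qquad\sum\lambda_iQ(a_i)=1.$$
Then $\sum\lambda_iQ(x+ga_i)\equiv1$. Subtracting $1$ from the first term gives an obstruction. This is the argument of [EGM73].

Next suppose that $F$ has an obstruction with $\sum P_i=1$. Given $c\in V$, put $b_i=a_i-c$; then $\sum P_i(gb_i)=0$ for all $g\in G$. Let $\Bbbk\subset\mathbf R$ be a number field. Let $U$ consist of the vectors whose entries lie in the $\Bbbk$-span of $1$ and the coordinates of the $b_i$.

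The Lie algebra $\mathfrak g_\Bbbk$ of $\Bbbk$-rational elements of $\mathfrak g$ is semisimple over $\mathbf Q$. It acts on the finite-dimensional space $\mathcal E$ of real polynomials on $U$ of degree at most $\max_i\deg P_i$. By Weyl's theorem there is an equivariant projection $P\mapsto P^\natural$ onto the invariants, and the submodule of $\mathcal E^k$ generated by $(P_i)$ contains $(P_i^\natural)$.

The form $(P'_i)\mapsto\sum P'_i(b_i)$ kills all translates of $(P_i)$ by products of the $\Bbbk$-rational elements $\exp X$. Since these $X$ span $\mathfrak g_\Bbbk$, it kills the whole submodule. Therefore
$$\sum_iP_i^\natural(b_i)=0,\qquad\sum_iP_i^\natural=1.$$
This is impossible if every invariant takes a single value on the $b_i$. We check that condition in two cases, using $\mathfrak g_\Bbbk\otimes_{\mathbf Q}\mathbf C=\bigoplus_\iota\mathfrak{so}_n(\mathbf C)$, where $\iota$ runs over the embeddings of $\Bbbk$ in $\mathbf C$.

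If $F$ is algebraic and spherical, choose $\Bbbk$ to contain its coordinates and those of a centre $c$. Then $U=\Bbbk^n$. The invariants are polynomials in the numbers $\iota(Q(v))$, so they agree on the $b_i$. This proves (a).

If $F\subset\mathbf R^d$ lies in an orbit of a finite group, let $c$ be the barycentre of that orbit. After a rotation of $\mathbf R^d$ we may assume that the group is given by matrices with entries in some $\Bbbk$. Let each element act on the time axis by its determinant. Then $b_i=g_ib$ for one vector $b$, where $g_i\in\mathrm{SO}(d,1)$ has entries in $\Bbbk$. The invariants are fixed by the connected group $\prod_\iota\mathrm{SO}_n(\mathbf C)$, so again they agree on the $b_i$.

Lastly let $F\subset\mathbf R^d$ be affinely independent, and suppose $\sum P_i(x+ga_i)\equiv0$. Fix $i\ne j$. There is a boost that fixes all differences of the points other than $a_i$ and moves $a_i-a_j$ by some $v\ne0$. Comparing two instances of the identity shows that $P_i$ is invariant under translation by every vector of $Gv$. The tangent vectors to this orbit span $V$, by irreducibility. So sums of $n$ points of the orbit fill an open set, and the orbit generates the additive group $V$. Hence every $P_i$ is constant, and $\sum P_i=0$. ∎

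## 5. Outlook

Discontinuous polynomials cannot be left out of Theorem 1. The following example uses Pálvölgyi's idea [Pál26] of building obstructions from derivations.

Assume $p\ge2$, as we may after changing the sign of $Q$. Take fifteen points $a_i=(\cos\theta_i,\sin\theta_i,0,\dots,0)$ with the numbers $\tan(\theta_i/2)$ algebraically independent. Give them labels $w_i\in\{-1,0,1\}$, five of each. Some derivation $\partial$ of $\mathbf R$ satisfies $\partial a_i=w_i(-\sin\theta_i,\cos\theta_i,0,\dots,0)$. Then
$$Q\big(\partial(x+ga_i)\big)=T_0(\theta_i)+w_iT_1(\theta_i)+w_i^2,$$
where $T_0,T_1$ are trigonometric polynomials of degree at most $2$ depending on $x$ and $g$. Choose weights $\lambda_i$ so that, on such polynomials, the three groups of five nodes compute $1$, $-2$ and $1$ times the mean. Then $\sum\lambda_i=0$ and $\sum\lambda_iQ(\partial(x+ga_i))\equiv2$. So this spherical set is not Ramsey.

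We do not know whether the degree of the polynomials in condition 3 can be bounded in terms of $n$. Nor do we know whether a subset of $\mathbf R^d$ is Ramsey in $\mathbf R^{d,1}$ exactly when it is Ramsey in the Euclidean sense. Our proof gives no bound on the set $S$. It also says nothing about $\mathbf R^{1,1}$, whose group has no nontrivial unipotent elements and whose orbits, as observed in [HZ], are not Bohr dense.
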